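\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Mirror-Embedded Codes for Multi-Access Coded Caching: Construction and Exact Tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-access coded caching, each of $K$ users on a ring reads $L$ consecutive caches, so the data that a user lacks form a cyclic erasure burst. This paper introduces \emph{mirror-embedded codes}, which superpose an array of burst-erasure parity checks on its own mirror image. They give the exact memory-load tradeoff under uncoded placement for all $L\ge K/2$, closing a gap left by Reddy and Karamchandani. They also give it for every $L$ when a cache holds at most a fraction $1/K$ of the library. When a cache holds a fraction $t/K$, their load is $(K-tL)(K-tL+t)/((t+1)K)$. This is optimal for the standard placement and within a factor $2t/(t+1)$ of the best uncoded placement. The same construction determines the symmetric capacity of every finite locally connected X network. All the codes are explicit and linear.
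\end{abstract}

\begin{IEEEkeywords}
Coded Caching, Multi-Access Caching, Uncoded Placement, Burst Erasure Correction, Index Coding, Interference Alignment
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{C}{oded} caching systems work in two phases: (a) caches are filled before the demands are known, and (b) a server then answers all demands with one broadcast. When each user has its own cache, the scheme of Maddah-Ali and Niesen~\cite{MN} is exactly optimal among schemes that store uncoded data, provided there are at least as many files as users~\cite{WTP,YMA}. In contrast, when each of $K$ users on a ring reads $L$ consecutive caches, as in the model of Hachem, Karamchandani and Diggavi~\cite{HKD}, the corresponding optimum has remained open.

Suppose that each cache holds a fraction $t/K$ of the library. Reddy and Karamchandani~\cite{RK} achieve the load $(K-tL)^2/K$. For $L\ge K/2$ they also prove a lower bound for all uncoded placements, which is within a factor of two of their scheme. They close the gap when $L=K-1$, when $L=K-2$, when $L=K-3$ with $K$ even, and when $K-L+1$ divides $K$. Cheng \emph{et al.}~\cite{Cheng} achieve $(K-tL)/(t+1)$, show that this is approximately optimal for their placement when $K$ is large, and reduce it further by compressing the multicast messages. Other improvements appear in~\cite{SPE,SR,RK2,KK,WCW}. To our knowledge, none of them determines the optimum for general $L\ge K/2$, or the optimal delivery for the placement of~\cite{RK,Cheng}.

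The difficulty lies in the ring. A natural scheme adds together subfiles spaced periodically around it, and this is efficient only if the period divides $K$. The same difficulty arises in the locally connected X network of Maleki, Cadambe and Jafar~\cite{MCJ}. They found its capacity in the limit of infinitely many nodes. The finite case is listed as open in~\cite{VR}.

We remove this difficulty with a construction that resembles the diversity embedded streaming erasure codes (DE-SCo) of Badr, Khisti and Martinian~\cite{BKM}. A DE-SCo adds the parity checks of a burst-erasure code to those of a mirrored copy of the code, so that two streams of checks occupy the space of one. We arrange burst-erasure checks in a square array, with one row per user, and subtract the transposed array. Each user can cancel the mirrored checks in its own row. We also make the array a codeword of a product code, so that only one corner of it has to be sent. The resulting load at $t=1$ is $(K-L)(K-L+1)/(2K)$ for \emph{every} $K$ and $L$, which meets the lower bound (Theorem~\ref{thm:one}). This also settles the X network (Corollary~\ref{cor:X}). A determinantal version of the code gives the optimal delivery for the standard placement at every $t$ (Theorem~\ref{thm:general}).

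Among related works, symmetric message matrices are used for distributed storage in~\cite{RSK}, and determinants and exterior powers in~\cite{EM,DLW}; our compression of the array draws on these ideas. Our converses use the acyclic-set method of~\cite{BBJK,WTP,YMA}, as do those of~\cite{RK,Cheng}. The main novelty is the delivery code. Exact results for a different, combinatorial access topology are given in~\cite{BE}.

\section{System Model}
A server holds $N$ independent files $W_1,\dots,W_N$, each consisting of $B$ uniform bits. There are $K$ caches of $MB$ bits each, $0\le M\le N$, and $K$ users. Caches and users are indexed by $\Z_K$. Cache $c$ is read by the users in its \emph{window}
\begin{equation}
[c,c+L-1]=\{c,c+1,\dots,c+L-1\}\subseteq\Z_K ,
\end{equation}
where $1\le L\le K$. Thus each user reads $L$ consecutive caches.

A placement is \emph{uncoded} if every cache stores a subset of the bits of the library. After the placement, user $k$ requests file $d_k$. The server broadcasts a message $X$ of at most $RB$ bits. Each user must recover its file without error from $X$, the demand vector and the caches that it reads. We call $R$ the \emph{load}. The broadcast may be any function of the files and the demands.

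\begin{definition}[Optimal load under uncoded placement]
$R^\star(M)$ is the infimum of the loads $R$ for which, for some $B$, there is an uncoded placement under which every demand vector can be served with load $R$.
\end{definition}

As in~\cite{RK}, the converses assume $N\ge K$. The constructions work for every $N$. We write $\tau=KM/N$. For integers $t\ge0$ put
\begin{equation}
\label{eq:Rt}
r_t=\max(K-tL,0),\qquad R_t=\frac{r_t(r_t+t)}{(t+1)K},
\end{equation}
and let $\bar R(\tau)$ be the piecewise linear function with $\bar R(t)=R_t$.

The load $R_0=K$ is achieved by sending the requested files. The load $0$ is achieved at $t=\lceil K/L\rceil$: split each file into $K$ parts and store part $c$ in caches $c,c+L,\dots,c+(t-1)L$. Points between two achievable points are achieved by splitting each file between the two schemes (memory sharing). Hence, to prove $R^\star(M)\le\bar R(\tau)$, it suffices to achieve $R_t$ for the integers $t\ge1$ with $tL<K$.

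\section{Background: Burst-Erasure Codes and Placement}

\subsection{Burst-Erasure Block Codes}
\label{sec:bebc}
Let $\cC\subseteq\F^K$ be a linear code of dimension $n$ over a finite field $\F$. We write a codeword as a function $v(j)$ of $j\in\Z_K$. A set of $n$ coordinates is an \emph{information set} if every assignment of values to it extends to exactly one codeword. We use two standard facts.
\begin{enumerate}
\item For all $1\le n\le K$ there is an explicit binary code in which any $n$ cyclically consecutive coordinates form an information set~\cite{HT}. Such a code corrects any cyclic burst of $K-n$ erasures.
\item If $|\F|\ge K$, any $n$ coordinates of a Reed--Solomon code of dimension $n$ form an information set.
\end{enumerate}

\subsection{Superposed Parity Streams}
A DE-SCo~\cite{BKM} applies a burst-erasure block code along the main diagonals of a source array and again along the opposite diagonals. It transmits the sum of the two parity streams. A time shift ensures that, while the stronger receiver is decoding, the second stream involves only symbols that this receiver already has. That receiver therefore loses nothing, and the second stream serves the weaker receiver.

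Our codes also superpose a stream with its mirror image, and require that the unwanted stream be computable by the receiver. In place of the time shift we use codewords whose support is confined to the window of a cache.

\subsection{The Standard Placement}
\label{sec:placement}
Fix $t\ge1$ with $tL<K$, and put
\begin{equation}
r=K-tL,\qquad n=r+t .
\end{equation}
Let $\cS_t$ be the family of $t$-subsets $S\subseteq\Z_K$ whose windows are pairwise disjoint. The \emph{standard placement}~\cite{RK,Cheng} splits each file $W_i$ into equal subfiles $W_{i,S}$, $S\in\cS_t$, and stores $W_{i,S}$ in the caches of $S$. The family $\cS_t$ is invariant under rotation, so each cache holds a fraction $t/K$ of the library.

Let $U(S)$ be the union of the windows of $S$, and let $E(S)$ be its complement, so that $|E(S)|=r$. A user in $U(S)$ has $W_{i,S}$ for every $i$. For the users in $E(S)$ these subfiles are erased. We describe our codes for subfiles that consist of one symbol of a field $\F$ of characteristic two. Longer subfiles are coded symbol by symbol. We keep the signs, since the arguments hold over any field.

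\section{Placement Properties}
We record two properties of $\cS_t$ that are used in the constructions.

\subsection{Number of Erased Subfiles}
\begin{proposition}
\label{prop:count}
For $1\le j\le r$, the number of $S\in\cS_t$ such that $E(S)$ contains $j$ given consecutive users is $\binom{n-j}{t}$. Moreover
\begin{equation}
\label{eq:ratio}
\binom{n}{t+1}\Big/|\cS_t|=R_t .
\end{equation}
\end{proposition}
\begin{proof}
The other $K-j$ users form a line. The sets $S$ in question correspond to the tilings of this line by $t$ windows and $r-j$ single users. There are $\binom{t+r-j}{t}$ such tilings. Counting the pairs $(k,S)$ with $k\in E(S)$ now gives $r|\cS_t|=K\binom{n-1}{t}$. Since $\binom{n}{t+1}=\frac{n}{t+1}\binom{n-1}{t}$, we obtain~\eqref{eq:ratio}.
\end{proof}

\subsection{Ordering of Erased Subfiles}
\begin{proposition}
\label{prop:order}
Let $S,S'\in\cS_t$ with $0\in E(S)\cap E(S')$. List their elements as $c_1<\dots<c_t$ and $c'_1<\dots<c'_t$ in $\{1,\dots,K-1\}$. If $S'\subseteq U(S)$, then $c_i\le c'_i$ for all $i$.
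\end{proposition}
\begin{proof}
No window of $S$ or $S'$ contains $0$, so these windows are ordinary intervals of $\{1,\dots,K-1\}$. Two elements of $S'$ differ by at least $L$, so they cannot lie in the same window of $S$. Hence each of the $t$ windows of $S$ contains exactly one element of $S'$, and the $i$th window contains $c'_i$.
\end{proof}

\section{Example}
\label{sec:example}
Take $K=5$, $L=2$ and $t=1$. Each file has five subfiles, and subfile $c$ is available to users $c$ and $c+1$. Let users $0,\dots,4$ request files $a,b,e,g,h$ respectively. Each user lacks three subfiles. The formulas of~\cite{RK} and~\cite{Cheng} quoted above give loads $9/5$ and $3/2$. Our code sends the six binary sums in Table~\ref{tab:example}, for a load of $6/5$.

\begin{table}[h]
\centering
\caption{The broadcast for $K=5$, $L=2$, $t=1$.}
\label{tab:example}
\begin{tabular}{|c|l|}
\hline
$X(0,1)$ & $a_1+b_4+e_0+g_0+h_0$\\
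$X(0,2)$ & $a_1+a_2+e_4+e_0$\\
$X(0,3)$ & $a_2+a_3+g_4+g_0$\\
$X(1,2)$ & $b_2+e_0+a_1+g_1+h_1$\\
$X(1,3)$ & $b_2+b_3+g_0+g_1$\\
$X(2,3)$ & $e_3+g_1+a_2+b_2+h_2$\\
\hline
\end{tabular}
\end{table}

These sums are the entries above the diagonal in the first four rows and columns of a symmetric $5\times5$ array. The array has a zero diagonal, and each of its rows sums to zero. User $k$ reads row $k$.

For instance, $X(0,2)$ superposes the check $a_1+a_2$ for user $0$ and the mirrored check $e_4+e_0$ for user $2$. User $0$ has subfiles $4$ and $0$ of every file. From its row it therefore obtains $a_1$, $a_1+a_2$ and $a_2+a_3$. Users $1$, $2$ and $3$ decode in the same way.

Row $4$ is never sent. User $4$ computes it from the zero row sums:
\begin{align*}
X(4,0)&=X(0,1)+X(0,2)+X(0,3)\\
&=h_0+a_3+b_4+e_4+g_4,\\
X(4,1)&=X(0,1)+X(1,2)+X(1,3)\\
&=h_0+h_1+b_3+b_4,\\
X(4,2)&=X(0,2)+X(1,2)+X(2,3)\\
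&=h_1+h_2+e_3+e_4 .
\end{align*}
It has subfiles $3$ and $4$, so it recovers $h_0$, $h_1$ and $h_2$ in turn. The next section extends this code to all $K$ and $L$.

\section{Construction of Mirror-Embedded Codes}
\label{sec:main}
\begin{thm}
\label{thm:one}
Let $N\ge K$ and $R_1=\frac{(K-L)(K-L+1)}{2K}$. For every $L$,
\begin{equation}
R^\star(M)=K-(K-R_1)\tau,\qquad 0\le\tau\le1 .
\end{equation}
If $L\ge K/2$, then in addition
\begin{equation}
R^\star(M)=\begin{cases}R_1(2-\tau), & 1\le\tau\le2,\\ 0, & \tau\ge2 .\end{cases}
\end{equation}
The load $R_1$ at $\tau=1$ is achieved by a binary linear code with $K$ subfiles per file.
\end{thm}

\subsection{Converse}
We prove a bound for all $K$, $L$ and $M$. For $L\ge K/2$ it is the bound of~\cite{RK}. The first step is the usual successive decoding argument.

\begin{lem}
\label{lem:chain}
Fix an uncoded placement, distinct demands and a user $k$. For $0\le j<K$, let $B_j$ be the number of bits of $W_{d_{k+j}}$ that are in no cache read by any of the users $k,\dots,k+j$. Then $RB\ge\sum_{j}B_j$.
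\end{lem}
\begin{proof}
Let $Y_j$ consist of the caches read by users $k,\dots,k+j$ and the files requested by users $k,\dots,k+j-1$. The pair $(X,Y_j)$ determines $W=W_{d_{k+j}}$, so
\[
H(X|Y_j)=H(W|Y_j)+H(X|Y_j,W).
\]
The first term on the right equals $B_j$. The second is nonnegative, and is at least $H(X|Y_{j+1})$ when $j<K-1$. Summing over $j$ gives $RB\ge H(X|Y_0)\ge\sum_jB_j$.
\end{proof}

Define $\psi_0=K$ and
\begin{equation}
\label{eq:psi}
\psi_t=\frac{r_t(r_t+t)}{2tK},\qquad t\ge1,
\end{equation}
and let $\bar\psi(\tau)$ be the piecewise linear function with $\bar\psi(t)=\psi_t$.

\begin{proposition}
\label{prop:converse}
If $N\ge K$, then $R^\star(M)\ge\bar\psi(\tau)$.
\end{proposition}
\begin{proof}
Fix an uncoded placement. For $S\subseteq\Z_K$, let $x_S$ be the fraction of the library bits that are stored in exactly the caches of $S$. Then $\sum_Sx_S=1$ and $\sum_S|S|x_S\le\tau$. Average Lemma~\ref{lem:chain} over all vectors of distinct demands and over all $k$. Each user's demand is uniform on the library, so
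\begin{equation}
\label{eq:avg}
R\ge\sum_Sx_S\,\phi(S).
\end{equation}
Here $K\phi(S)$ is the number of pairs $(k,j)$, with $k\in\Z_K$ and $0\le j<K$, such that none of the users $k,\dots,k+j$ reads a cache of $S$.

Clearly $\phi(\emptyset)=K$. Let $|S|=t\ge1$, and let $\gamma_1,\dots,\gamma_t$ be the gaps between cyclically successive elements of $S$. They sum to $K$. The users that read no cache of $S$ form separate runs of lengths $\rho_i=\max(\gamma_i-L,0)$, and $\sum_i\rho_i\ge r_t$. The function $\rho(\rho+1)/2$ is convex and increasing for $\rho\ge0$. Therefore
\[
\phi(S)=\frac1K\sum_{i=1}^t\frac{\rho_i(\rho_i+1)}{2}\ge\frac{t}{2K}\cdot\frac{r_t}{t}\Big(\frac{r_t}{t}+1\Big)=\psi_t .
\]

Next we check that $\bar\psi$ is convex and nonincreasing. For real $0<t\le K/L$, the expression in~\eqref{eq:psi} equals
\[
\frac{1}{2K}\Big(\frac{K^2}{t}-K(2L-1)+L(L-1)t\Big).
\]
This is convex and nonnegative, and it vanishes at $t=K/L$. It is thus nonincreasing, and it stays convex when extended by zero. At the origin, $\psi_1\le K/2$ gives $\psi_0\ge\psi_1$ and $\psi_0-2\psi_1+\psi_2\ge0$.

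Jensen's inequality applied to~\eqref{eq:avg} now gives $R\ge\bar\psi(\sum_S|S|x_S)\ge\bar\psi(\tau)$.
\end{proof}

We have $\psi_0=R_0$ and $\psi_1=R_1$. If $L\ge K/2$, then $\psi_t=R_t=0$ for $t\ge2$. So Theorem~\ref{thm:one} follows once we achieve $R_1$ at $\tau=1$ for $L<K$.

\subsection{Code Construction}
Use the standard placement with $t=1$. Subfile $W_{i,c}$ is stored in cache $c$, and it is erased for the users in $E(c)=[c+L,c+K-1]$. Here $r=K-L$ and $n=r+1$. Let $\cC$ be a binary code of length $K$ and dimension $n$ as in Section~\ref{sec:bebc}. The set $E(c)\cup\{c\}$ consists of $n$ cyclically consecutive coordinates, so it is an information set.

\begin{itemize}
\item \textbf{Window codewords:} Let $f_c\in\cC$ be the codeword with $f_c(c)=1$ and $f_c(k)=0$ for all $k\in E(c)$. It is supported in the window of cache $c$.

\item \textbf{Data codewords:} Let $w_c\in\cC$ be the codeword with $w_c(c)=0$ and
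\begin{equation}
w_c(k)=W_{d_k,c},\qquad k\in E(c).
\end{equation}
Every user that reads cache $c$ can compute all of $w_c$.

\item \textbf{Superposition with the mirror image:} Form the $K\times K$ array of checks
\begin{equation}
P(k,j)=\sum_{c\in\Z_K}w_c(k)f_c(j),
\end{equation}
and put
\begin{equation}
\label{eq:X}
X(k,j)=P(k,j)-P(j,k).
\end{equation}
The server broadcasts $X(k,j)$ for $0\le k<j\le n-1$.
\end{itemize}
The broadcast has $\binom n2$ symbols and a file has $K$ symbols, so the load is $R_1$. Section~\ref{sec:example} is the case in which $\cC$ is the even-weight code of length five.

\subsection{Decoding}
User $k$ proceeds in three steps.
\begin{itemize}
\item[\textbf{(1)}] \textbf{Recover the array:} By~\eqref{eq:X}, $X(k,k)=0$ and $X(j,k)=-X(k,j)$. The broadcast therefore gives the whole $n\times n$ corner of $X$. Every row and every column of $X$ is a linear combination of the codewords $f_c$ and $w_c$, and so belongs to $\cC$. Since $\{0,\dots,n-1\}$ is an information set, the corner determines the first $n$ rows, and these determine every column.

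\item[\textbf{(2)}] \textbf{Cancel the mirrored checks:} In row $k$ the mirrored term is $P(j,k)=\sum_cw_c(j)f_c(k)$. If $f_c(k)\ne0$, then user $k$ reads cache $c$ and knows $w_c$. The user can thus compute $P(j,k)$ and obtain $P(k,j)$ for every $j$. It also removes from $P(k,j)$ the terms of the caches that it reads. This leaves
\begin{equation}
y(j)=\sum_{c:\,k\in E(c)}W_{d_k,c}\,f_c(j).
\end{equation}

\item[\textbf{(3)}] \textbf{Recover the burst recursively:} Rotate the labels so that $k=0$. The sum then runs over $c=1,\dots,r$, and $f_c$ is supported in the interval $[c,c+L-1]\subseteq[1,K-1]$. Hence, for $1\le j\le r$,
\[
y(j)=W_{d_0,j}+\sum_{c=1}^{j-1}W_{d_0,c}\,f_c(j).
\]
The user recovers $W_{d_0,1},\dots,W_{d_0,r}$ in this order.
\end{itemize}
This completes the proof of Theorem~\ref{thm:one}.

\textbf{Complexity:} All three steps and the encoder are products or triangular solves with matrices of size at most $K\times K$. They take $O(K^3)$ binary operations for every $K$ bits of a file.

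\subsection{Two Consequences}
The locally connected X network of~\cite{MCJ} is the following index coding problem. There are $K$ sources and $K$ destinations on a ring. Each source is connected to $\ell$ consecutive destinations, with the same offsets for all sources, and has an independent message for each of them. A destination knows all messages of the sources to which it is not connected. One encoder broadcasts to all destinations. The symmetric capacity is the supremum of the ratio of the common message length to the broadcast length. In~\cite{MCJ} it is shown to be at most $2/(\ell(\ell+1))$, with equality as $K\to\infty$.

\begin{cor}
\label{cor:X}
For every $K>\ell\ge1$, the symmetric capacity of the locally connected X network is $2/(\ell(\ell+1))$. It is achieved by a scalar binary linear code.
\end{cor}
\begin{proof}
Put $L=K-\ell$ and label the sources so that source $c$ is connected to $E(c)$. Identify its message for destination $k$ with $W_{d_k,c}$. The encoder above uses only these symbols. Decoder $k$ uses only the messages of the sources $c$ with $k\notin E(c)$, which it knows. The broadcast has $\binom{\ell+1}{2}$ symbols. For the converse, the proof of Lemma~\ref{lem:chain} applies with the messages for destination $k$ in place of $W_{d_k}$. It shows that the broadcast is at least $\ell+(\ell-1)+\dots+1$ messages long.
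\end{proof}

The \emph{consecutive cyclic placement} splits each file into $K$ subfiles and stores subfile $c$ in caches $c,c+L,\dots,c+(t-1)L$. It is of interest because it needs so few subfiles. Its best delivery within the class of placement delivery arrays was found in~\cite{WCW}. We obtain the best delivery without any restriction.

\begin{cor}
Let $N\ge K$ and $tL<K$. Under the consecutive cyclic placement the optimal load is $(K-tL)(K-tL+1)/(2K)$. It is achieved without splitting the subfiles further.
\end{cor}
\begin{proof}
Subfile $c$ is available to exactly the users in $[c,c+tL-1]$. The delivery problem is thus the one solved above, with $tL$ in place of $L$. Both the code and the converse apply.
\end{proof}

\section{General Values of $t$}
The array~\eqref{eq:X} is a sum of $2\times2$ determinants. Larger determinants extend the code to every cache size.

\begin{thm}
\label{thm:general}
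Let $t\ge1$ and $tL<K$. Under the standard placement, a linear code over a field of size at least $K$ achieves the load
\begin{equation}
R_t=\frac{(K-tL)(K-tL+t)}{(t+1)K}.
\end{equation}
If $N\ge K$, no delivery scheme has a smaller load under this placement, and for every $M$
\begin{equation}
\label{eq:gap}
\bar\psi(\tau)\le R^\star(M)\le\bar R(\tau)\le\frac{2T}{T+1}\,\bar\psi(\tau),
\end{equation}
where $T=\max\{1,\min(\lceil\tau\rceil,\lceil K/L\rceil-1)\}$.
\end{thm}

In particular, our load is always within a factor less than two of $R^\star(M)$, and within a factor $4/3$ when $L\ge K/3$.

\subsection{Converse}
Apply Lemma~\ref{lem:chain} to the standard placement. By Proposition~\ref{prop:count}, the broadcast is at least as long as
\[
\sum_{j=1}^{r}\binom{n-j}{t}=\binom{n}{t+1}
\]
subfiles. By~\eqref{eq:ratio}, the load is at least $R_t$.

The first inequality in~\eqref{eq:gap} is Proposition~\ref{prop:converse}. The second follows from the code below and memory sharing. For the third, note that $R_0=\psi_0$ and that $R_t=\frac{2t}{t+1}\psi_t$ for $t\ge1$. The factor $\frac{2t}{t+1}$ increases with $t$, and $R_t=\psi_t=0$ for $t\ge\lceil K/L\rceil$. Interpolating between $\lfloor\tau\rfloor$ and $\lceil\tau\rceil$ gives the claim.

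\subsection{Code Construction}
Let $\cC$ be a Reed--Solomon code of length $K$ and dimension $n=r+t$. For each $S\in\cS_t$, the set $E(S)\cup S$ has $n$ elements and is an information set.

\begin{itemize}
\item For $c\in S$, let $f_{S,c}\in\cC$ be the codeword that equals $1$ at $c$ and vanishes on the rest of $E(S)\cup S$.

\item Let $w_S\in\cC$ be the codeword that vanishes on $S$ and satisfies $w_S(k)=W_{d_k,S}$ for $k\in E(S)$. Every user in $U(S)$ can compute it.

\item Fix an order $c_1,\dots,c_t$ of the elements of $S$. For $j\in\Z_K$ define the row vector
\[
v_S(j)=\big(w_S(j),f_{S,c_1}(j),\dots,f_{S,c_t}(j)\big).
\]
Form the array
\begin{equation}
\label{eq:Xt}
X(j_0,\dots,j_t)=\sum_{S\in\cS_t}\det\begin{bmatrix}v_S(j_0)\\ \vdots\\ v_S(j_t)\end{bmatrix}.
\end{equation}
The server broadcasts the entries with $0\le j_0<\dots<j_t\le n-1$.
\end{itemize}
There are $\binom{n}{t+1}$ such entries, so the load is $R_t$ by~\eqref{eq:ratio}. For $L=1$ we have $\cC=\F^K$, and the code reduces to that of~\cite{MN}.

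\subsection{Decoding}
User $k$ follows the same three steps as before.
\begin{itemize}
\item[\textbf{(1)}] \textbf{Recover the array:} The array $X$ vanishes when two indices coincide, and it changes sign when two indices are exchanged. The broadcast therefore gives $X$ on $\{0,\dots,n-1\}^{t+1}$. Now fix all indices but one and expand each determinant in~\eqref{eq:Xt} along the remaining row. This shows that $X$, as a function of the free index, is a codeword of $\cC$. Extending one index at a time from the information set $\{0,\dots,n-1\}$ recovers all of $X$.

\item[\textbf{(2)}] \textbf{Cancel the known terms:} Set $j_0=k$. If $k\in U(S)$, the user knows $w_S$ and subtracts the term of $S$ from~\eqref{eq:Xt}. If $k\in E(S)$, then
\[
v_S(k)=(W_{d_k,S},0,\dots,0).
\]
Expanding along this row removes the data of all other users. The user is left with
\begin{equation}
\label{eq:yt}
y(j_1,\dots,j_t)=\sum_{S:\,k\in E(S)}W_{d_k,S}\,\Delta_S(j_1,\dots,j_t),
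\end{equation}
where $\Delta_S(j_1,\dots,j_t)=\det[f_{S,c_m}(j_i)]_{i,m=1}^t$.

\item[\textbf{(3)}] \textbf{Recover the erased subfiles recursively:} Rotate the labels so that $k=0$. For each $S'\in\cS_t$ with $0\in E(S')$, evaluate~\eqref{eq:yt} at the elements of $S'$, taken in any order. Write $\Delta_S(S')$ for the resulting coefficients.

If some element of $S'$ lies in $E(S)$, the corresponding row of the determinant is zero, and $\Delta_S(S')=0$. Otherwise $S'\subseteq U(S)$. Proposition~\ref{prop:order} then shows that either $S=S'$, or the elements of $S$ have a strictly smaller sum than those of $S'$. Finally, $\Delta_{S'}(S')=\pm1$, since it is the determinant of a permutation matrix.

The system is therefore triangular with an invertible diagonal. The user recovers its erased subfiles in increasing order of the sum of the elements of $S'$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:general}.

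\section{Numerical Results}
Table~\ref{tab:num} compares $R_t$ with the closed-form loads $(K-tL)^2/K$ of~\cite{RK} and $(K-tL)/(t+1)$ of~\cite{Cheng}. It also lists the lower bound $\psi_t$, which holds for every uncoded placement.

\begin{table}[h]
\centering
\caption{Loads at cache size $M=tN/K$.}
\label{tab:num}
\begin{tabular}{|ccc|cc|c|c|}
\hline
$K$ & $L$ & $t$ & \cite{RK} & \cite{Cheng} & $R_t$ & $\psi_t$\\
\hline
7 & 4 & 1 & 1.286 & 1.500 & 0.857 & 0.857\\
20 & 11 & 1 & 4.050 & 4.500 & 2.250 & 2.250\\
20 & 3 & 1 & 14.450 & 8.500 & 7.650 & 7.650\\
20 & 7 & 2 & 1.800 & 2.000 & 0.800 & 0.600\\
20 & 3 & 3 & 6.050 & 2.750 & 1.925 & 1.283\\
20 & 3 & 5 & 1.250 & 0.833 & 0.417 & 0.250\\
\hline
\end{tabular}
\end{table}

Our load is the second closed form multiplied by $1-t(L-1)/K$. The gain is thus largest when a user reads much of the library. The refinements cited in the introduction improve on the two closed forms for some parameters. However, no scheme with the standard placement can go below $R_t$, and for $t=1$ no scheme with any uncoded placement can.

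\section{Conclusion}
We have built delivery codes for multi-access caching by superposing burst-erasure checks on their mirror image inside a product code. They need no divisibility condition on the size of the ring. For $N\ge K$ they determine the optimal load under uncoded placement whenever $L\ge K/2$ or $M\le N/K$, and they determine the optimal delivery for the standard and the consecutive cyclic placements for all parameters. They also give the symmetric capacity of every finite locally connected X network.

Some questions remain. For $L<K/2$ and $M>N/K$ we obtain $R^\star(M)$ only within the factor in~\eqref{eq:gap}. By Theorem~\ref{thm:general}, any improvement of $R_t$ must change the placement, for example by giving unequal sizes to the subfiles indexed by $\cS_t$. Our converses do not cover coded placement or libraries with fewer files than users.

\end{document}
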